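\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\exec}{\mathsf{exec}}
\newcommand{\eval}{\mathsf{eval}}
\newcommand{\dpr}{\mathsf{dp}}
\newcommand{\ser}{\mathsf{series}}
\newcommand{\pll}{\mathsf{par}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\lfp}{\mathsf{lfp}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\Rbar}{\overline{\mathbb{R}}_+}
\DeclareMathOperator{\Min}{Min}

\begin{document}
\title{Co-Design by Intersection and Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
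\maketitle

\begin{abstract}
Censi's theory of co-design rests on the claim that monotone design
problems, whose Pareto fronts depend Scott continuously on the
functionality requested, remain monotone when they are interconnected.
As printed, the claim is false, even for two problems in series. This
paper gives a short proof of it for the largest class on which it can
hold once identity wires and hard constraints are allowed. The class is
defined by a compactness condition on feasibility sets. It contains
every monotone problem with finite Pareto fronts on complete lattices or
finite posets, so there the original hypotheses suffice. The proof
treats a whole diagram at once, as an intersection followed by a
projection. It needs no graph decomposition and no fixed point theorem,
and its only outside ingredient is Zorn's lemma. Censi's recursive
formulas for the Pareto front follow unchanged, and so does the
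convergence of a corrected Kleene iteration.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} engineer who assembles a system from parts would
like to treat the result as one more part. The obstacle is that parts
constrain one another, often in a cycle: the motors of a drone must lift
the battery that feeds them. Censi~\cite{censi} models each part by a map
from the functionality requested to the Pareto front of resources
needed. His main theorem states that a regularity property of this map
survives arbitrary interconnection. A companion theorem expresses the
map of the system through the maps of the parts.

\subsubsection*{The existing argument}
The proof in~\cite{censi} cuts the cycles of the diagram and rewrites it
as a tree of series, parallel, and feedback operators. It then argues
for continuity one operator at a time. For feedback, it passes to a
fixed point equation on antichains and invokes a theorem on the
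continuity of least fixed points in a parameter.

\subsubsection*{Contribution: One Argument for All Diagrams}
The feasible designs of a system are found by intersecting all the
constraints and forgetting the internal variables. We isolate a property
of sets, called \emph{firmness}, that survives these operations
(Lemma~\ref{lem:calculus}) and implies Censi's regularity property
(Lemma~\ref{lem:monotone}). These two lemmas are the whole proof of the
closure theorem. Cycles receive no separate treatment.

The hypothesis differs from the printed one, and it has to: both
theorems of~\cite{censi} have counterexamples
(Examples~\ref{ex:series} and~\ref{ex:loop}). We show that firmness is
forced by the closure property itself (Proposition~\ref{prop:largest}),
and that it follows from the printed hypothesis for finite fronts on the
usual posets (Proposition~\ref{prop:finite}).

\subsubsection*{Outline}
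Sections~\ref{sec:background} and~\ref{sec:dp} fix the definitions.
Section~\ref{sec:statement} gives the counterexamples and introduces
firmness. Section~\ref{sec:closure} proves the closure theorem, and
Section~\ref{sec:solution} derives the solution formulas.
Section~\ref{sec:scope} determines the scope of the hypothesis.
Section~\ref{sec:related} credits earlier work.

\section{Background}\label{sec:background}

\subsubsection*{Antichains}
For a subset $S$ of a poset $P$, write $\up S$ and $\dn S$ for its upper
and lower closures and $\Min S$ for its set of minimal elements. Note
that $\Min\up S=\Min S$. The antichains of $P$ form a poset $\A P$, in
which $A\preceq B$ means $\up A\supseteq\up B$. Its top is $\emptyset$.

\subsubsection*{Completeness and continuity}
Directed sets are nonempty. A \emph{CPO} is a poset that has a least
element $\bot$ and suprema of all directed subsets. Examples are
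$\Nbar=\mathbb{N}\cup\{\infty\}$, $\Rbar=[0,\infty]$, the one-point
poset $\One=\{*\}$, and products of CPOs. A map $g$ from a CPO to a poset
is \emph{Scott continuous} if $g(\sup D)$ is the supremum of $g(D)$ for
each directed $D$. We do not assume that the target is complete.

\subsubsection*{Closed sets}
A subset of a CPO is \emph{closed} (Scott closed) if it is a lower set
and contains the suprema of its directed subsets. Each $\dn x$ is
closed. Intersections of closed sets are closed, so every set has a
closure. By Zorn's lemma, each point of a closed set lies below a
maximal point of that set.

\section{Co-Design Problems}\label{sec:dp}

The objects of this section come from~\cite{censi}.

\begin{defn}
A \emph{design problem with implementation} (DPI), written
$\dpr\colon\F\to\R$, consists of posets $\F$ (functionality) and $\R$
(resources), a set $\I$, and maps $\exec\colon\I\to\F$ and
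$\eval\colon\I\to\R$. Its \emph{feasibility set} is
\[
K=\{(f,r):\exists i\in\I,\ f\preceq\exec(i),\ \eval(i)\preceq r\}.
\]
Put $H(f)=\{r:(f,r)\in K\}$. The \emph{front} at $f$ is
$h(f)=\Min H(f)$.
\end{defn}

Each $H(f)$ is an upper set, which shrinks as $f$ grows. Any
$K\subseteq\F\times\R$ with these two properties is a feasibility set:
take $\I=K$. In particular, the order relation
$\{(x,y):x\preceq y\}$ of $P$ is the feasibility set of the identity
problem, which we call the \emph{wire} on $P$.

\subsubsection*{Interconnection}
The spaces of a DPI may be products, whose factors are called ports. A
\emph{diagram} is a finite family of DPIs $\dpr_v\colon\F_v\to\R_v$
together with a set of edges. An edge $\ell\to j$ joins a resource port
$\ell$ to a functionality port $j$ carrying the same poset.

A diagram is itself a DPI, whose ports are the unconnected ones. To
implement it, one implements every node so that, along each edge, the
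resource required is at most the functionality provided. Thus $(f,r)$
is feasible iff there exist $u\in\prod_v\F_v$ and $p\in\prod_v\R_v$ with
\begin{subequations}\label{eq:diagram}
\begin{align}
(u_v,p_v)&\in K_v &&\text{for each node }v,\\
p_\ell&\preceq u_j &&\text{for each edge }\ell\to j,\label{eq:edge}\\
f_j&\preceq u_j &&\text{for each unconnected }j,\label{eq:in}\\
p_\ell&\preceq r_\ell &&\text{for each unconnected }\ell.\label{eq:out}
\end{align}
\end{subequations}

\subsubsection*{Composition operators}
The diagram $\ser(\dpr_1,\dpr_2)$ connects the resources of $\dpr_1$ to
the functionality of $\dpr_2$, and $\pll(\dpr_1,\dpr_2)$ has no edges.
For $\dpr_1\colon\F\times\R\to\R$, the problem
$\lp(\dpr_1)\colon\F\to\R$ keeps the implementations for which $\eval(i)$
lies below the $\R$-component of $\exec(i)$. Here $(f,r)$ is feasible iff
\begin{equation}\label{eq:loop}
\exists u,p:\quad ((f,u),p)\in K_1,\quad p\preceq u,\quad p\preceq r.
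\end{equation}
Finally, two DPIs on the same spaces have a co-product
$\dpr_1\sqcup\dpr_2$, with implementations $\I_1\sqcup\I_2$ and
feasibility set $K_1\cup K_2$.

\section{Problem statement and summary of results}\label{sec:statement}

\begin{defn}\label{def:monotone}
A DPI is \emph{monotone} if $\F$ and $\R$ are CPOs, the map
$h\colon\F\to\A\R$ is Scott continuous, and $H(f)=\up h(f)$ for all $f$.
\end{defn}

The last condition says that every feasible resource lies above a
minimal one. It is used tacitly in~\cite{censi}, whenever a problem is
replaced by its map $h$. We will prove it for composite problems.

Theorem~1 of~\cite{censi} asserts that interconnections of monotone DPIs
are monotone. Theorem~2 gives formulas for their fronts. In particular,
the front of $\lp(\dpr_1)$ at $f$ is to be the least fixed point
$\lfp(\Psi_f)$ in $\A\R$ of
\begin{equation}\label{eq:psi}
\Psi_f(A)=\Min\bigcup_{x\in A}\bigl(h_1(f,x)\cap\up x\bigr).
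\end{equation}

\subsubsection*{Why the hypothesis must change}

\begin{example}[Series]\label{ex:series}
Let $P$ consist of $\bot$ and pairwise incomparable points
$a_0,a_1,\dots$. Define $\dpr_1\colon\Nbar\to P$ by $\I=\mathbb{N}$,
$\exec(n)=n$, and $\eval(n)=a_n$. Then $h_1(n)=\{a_m:m\ge n\}$ and
$h_1(\infty)=\emptyset$, so $\dpr_1$ is monotone. So is the problem
$\dpr_2\colon P\to\One$ that is always feasible. Their series composition
has $h(n)=\{*\}$ for all finite $n$, but $h(\infty)=\emptyset$. This map
is not Scott continuous.
\end{example}

\begin{example}[Feedback]\label{ex:loop}
Let $\R$ consist of $\bot$, two incomparable points $a,b$, and a chain
$c_1\succ c_2\succ\cdots$ lying above both. Define
$\dpr_1\colon\One\times\R\to\R$ as follows, omitting the argument $*$.
Take $\I=\R\setminus\{\bot\}$ and $\exec(i)=i$, and let $\eval$ exchange
$a$ and $b$ and fix each $c_n$. Then
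\begin{align*}
h_1(\bot)&=\{a,b\}, & h_1(a)&=\{b\},\\
h_1(c_n)&=\{c_n\}, & h_1(b)&=\{a\}.
\end{align*}
Every directed subset of $\R$ has a greatest element, so $\dpr_1$ is
monotone. The feasible resources of $\lp(\dpr_1)$ are the $c_n$, and none
is minimal. The fixed points of $\Psi$ are $\emptyset$ and the sets
$\{c_n\}$, and none is least.
\end{example}

All the antichain posets in these two examples are CPOs, so assuming
that would not help. Nor would restricting to real quantities. Let
$\F=\{0,1\}$, $\R=\Rbar^2$, $\I=(0,1]$, $\exec(t)=\lfloor t\rfloor$, and
$\eval(t)=(t,1-t)$. This DPI is monotone. Discarding its second resource
gives $h(0)=\emptyset$ and $h(1)=\{1\}$, which is not even order
preserving.

\subsubsection*{Firmness}
In each example, a family of ever tighter requirements can be met one at
a time but not all together. The next definition excludes this.

\begin{defn}\label{def:firm}
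A \emph{window} in a CPO $Z$ is a set $\up w\cap C$, with $w\in Z$ and
$C$ closed. A family of windows $\up w_\alpha\cap C_\alpha$ is
\emph{nested} if its index set is directed, $w_\alpha$ increases with
$\alpha$, and $C_\alpha$ decreases. Its intersection is then the window
\[
\up w\cap C,\qquad w=\sup\nolimits_\alpha w_\alpha,\quad
C=\bigcap\nolimits_\alpha C_\alpha.
\]
A set $K\subseteq Z$ is \emph{firm} if, whenever it meets every window of
a nested family, it meets their intersection.

A DPI is \emph{firm} if $\F$ and $\R$ are CPOs, and its feasibility set
and the order relations of $\F$ and $\R$ are firm.
\end{defn}

One can read $w$ as a demand and $C$ as a budget. Singletons are firm.
So are closed sets, since a closed set meets $\up w\cap C$ iff both it
and $C$ contain $w$.

There are three results.

1) \textbf{Closure} (Theorem~\ref{thm:closure}): interconnections of firm
DPIs are firm, and therefore monotone.

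2) \textbf{Solution} (Theorem~\ref{thm:solution}): their fronts are given
by the formulas of~\cite{censi}.

3) \textbf{Sharpness} (Proposition~\ref{prop:largest}): no larger class
of monotone DPIs that includes wires and hard constraints is closed
under interconnection.

\section{Firmness as a compositional property}\label{sec:closure}

\begin{thm}\label{thm:closure}
Every diagram, loop, or co-product of firm DPIs is firm, and every firm
DPI is monotone.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:calculus}(a)--(c), the order of a product of CPOs is
firm iff the order of each factor is. Hence all ports, and the spaces of
the composite, have firm orders. Each condition in \eqref{eq:diagram} or
\eqref{eq:loop} therefore says that a tuple of distinct variables lies in
a firm set. By (a) it defines a firm set in the space of all the
variables. By (c) the intersection of these sets is firm, and by (b) so
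is its projection to $(f,r)$. Co-products are covered by (d). The last
assertion is Lemma~\ref{lem:monotone}.
\end{proof}

\begin{lem}\label{lem:calculus}
Let $Z$ and $Y$ be CPOs.
\begin{enumerate}
\item[(a)] If $K\subseteq Z$ is firm, so is $K\times Y$.
\item[(b)] If $K\subseteq Z\times Y$ is firm, so is its projection to $Z$.
\item[(c)] Any intersection of firm subsets of $Z$ is firm.
\item[(d)] The union of two firm subsets of $Z$ is firm.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose $K\times Y$ meets the nested windows
$\up(w_\alpha,y_\alpha)\cap C_\alpha$. The sets
$C'_\alpha=\{x:(x,y_\alpha)\in C_\alpha\}$ are closed and decreasing, and
$K$ meets each $\up w_\alpha\cap C'_\alpha$. Choose $x\in K$ in all of
them. For $\beta\ge\alpha$ we have
$(x,y_\beta)\in C_\beta\subseteq C_\alpha$. So
$(x,\sup_\beta y_\beta)$ lies in all the given windows.

(b) Given nested windows $\up w_\alpha\cap C_\alpha$ that meet the
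projection, apply the firmness of $K$ to
$\up(w_\alpha,\bot)\cap(C_\alpha\times Y)$.

(c) First observe that
\begin{equation}\label{eq:down}
K\text{ firm},\ C\text{ closed}\quad\Longrightarrow\quad
\dn(K\cap C)\text{ closed}.
\end{equation}
Indeed, $w\in\dn(K\cap C)$ iff $K$ meets $\up w\cap C$, so this is the
definition of firmness with $C_\alpha$ constant.

Now let $S=\bigcap_v K_v$, with each $K_v$ firm, meet the nested windows
$W_\alpha=\up w_\alpha\cap C_\alpha$. Let $D_\alpha$ be the closure of
$S\cap W_\alpha$. These sets decrease, and $D_\alpha\subseteq C_\alpha$.
For $\beta\ge\alpha$ we have $w_\beta\in D_\beta\subseteq D_\alpha$, so
$w=\sup w_\alpha$ belongs to the closed set $D=\bigcap D_\alpha$.

\emph{Choose a maximal point $z$ of $D$ above $w$.} It lies in every
$W_\alpha$, and we claim that it lies in every $K_v$. By
\eqref{eq:down}, the set $\dn(K_v\cap D_\alpha)$ is closed. It contains
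$S\cap W_\alpha$, hence $D_\alpha$, hence $z$. Thus $K_v$ meets
$\up z\cap D_\alpha$ for every $\alpha$. Being firm, it meets
$\up z\cap D=\{z\}$.

(d) If each of two sets misses some window of a nested family, then by
directedness their union misses one. So if the union meets all the
windows, one of the two sets does.
\end{proof}

\begin{lem}\label{lem:monotone}
A DPI between CPOs whose feasibility set is firm is monotone.
\end{lem}

\begin{proof}
Let $(f_\alpha,r_\alpha)\in K$, over a directed index set, with $f_\alpha$
increasing and $r_\alpha$ decreasing. Firmness, applied to the windows
$\up(f_\alpha,\bot)\cap(\F\times\dn r_\alpha)$, shows that
$H(\sup f_\alpha)$ contains a lower bound of the $r_\alpha$.

Take $f_\alpha=f$ constant. Then every nonempty chain in $H(f)$ has a
lower bound in $H(f)$, and Zorn's lemma gives $H(f)=\up h(f)$.

Take $r_\alpha$ constant instead. Then
$H(\sup D)=\bigcap_{f\in D}H(f)$ for each directed $D\subseteq\F$. That
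is, $\up h(\sup D)=\bigcap_{f\in D}\up h(f)$, which makes $h(\sup D)$ the
supremum of $h(D)$ in $\A\R$.
\end{proof}

This completes the proof of the closure theorem.

\section{Solution of firm problems}\label{sec:solution}

\begin{thm}\label{thm:solution}
For firm operands, the fronts obey the rules
\[
\begin{array}{ll}
\ser(\dpr_1,\dpr_2): & h(f)=\Min\bigcup_{s\in h_1(f)}h_2(s),\\[3pt]
\pll(\dpr_1,\dpr_2): & h(f_1,f_2)=h_1(f_1)\times h_2(f_2),\\[3pt]
\lp(\dpr_1): & h(f)=\lfp(\Psi_f),\\[3pt]
\dpr_1\sqcup\dpr_2: & h(f)=\Min\,(h_1(f)\cup h_2(f)).
\end{array}
\]
Applied recursively, these rules express the map $h$ of any diagram of
firm DPIs through the maps of its nodes.
\end{thm}

\begin{proof}
For series, parallel, and co-product, the feasible resources are
$\bigcup_{s\in H_1(f)}H_2(s)$, $H_1(f_1)\times H_2(f_2)$, and
$H_1(f)\cup H_2(f)$. Substitute $H_k=\up h_k$ and take minimal elements.
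In the first union only $s\in h_1(f)$ matter, because $H_2(s)$ shrinks as
$s$ grows.

For the loop, fix $f$ and put $S=\{x:x\in H_1(f,x)\}$. By
\eqref{eq:loop}, $H(f)=\up S$. So the front is $M=\Min S$, and
$S\subseteq\up M$ by Theorem~\ref{thm:closure}. Given $x\in M$, choose
$y\in h_1(f,x)$ below $x$. Then $y\in H_1(f,x)\subseteq H_1(f,y)$, so
$y\in S$ and $y=x$. Hence $h_1(f,x)\cap\up x=\{x\}$ for $x\in M$, and
$\Psi_f(M)=M$. Suppose also that $\Psi_f(A)=A$. Each $y\in A$ lies in
$h_1(f,x)\cap\up x$ for some $x\in A$, and $x=y$ because $A$ is an
antichain. Thus $A\subseteq S\subseteq\up M$, which means $M\preceq A$.

For a diagram, let $\mathsf{in}$ be the DPI from $(f,p)$ to $u$ defined by
\eqref{eq:edge} and \eqref{eq:in}. Let $\mathsf{out}$ be the DPI from $p$
to $r$ defined by \eqref{eq:out}. Both depend only on the wiring, and
both are firm by Lemma~\ref{lem:calculus}. If $\mathsf{all}$ is the
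parallel composition of the nodes, then
\[
\ser\bigl(\lp(\ser(\mathsf{in},\mathsf{all})),\mathsf{out}\bigr)
\]
has the feasibility set \eqref{eq:diagram}. Every subexpression is firm
by Theorem~\ref{thm:closure}, so the rules apply to it.
\end{proof}

\subsubsection*{Kleene ascent}
Although $\lfp(\Psi_f)$ is the right answer, iterating $\Psi_f$ need not
find it. Keep only $\bot,a,b,c_1$ in Example~\ref{ex:loop}. The front of
the loop is $\{c_1\}$, yet the iterates are
$\{\bot\},\{a,b\},\emptyset,\emptyset,\dots$. The remedy is to replace
$h_1$ by $\up h_1$ in \eqref{eq:psi}, as the worked example over the
natural numbers in~\cite{censi} in effect does.

\begin{prop}
Let $\dpr_1\colon\F\times\R\to\R$ be firm and $f\in\F$. The antichains
\[
A_0=\{\bot\},\qquad
A_{k+1}=\Min\bigcup_{x\in A_k}\bigl(\up h_1(f,x)\cap\up x\bigr)
\]
increase, and their supremum is the front of $\lp(\dpr_1)$ at $f$.
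\end{prop}

\begin{proof}
Write $x\leadsto y$ if $y\in H_1(f,x)\cap\up x$. This relation is firm by
Lemma~\ref{lem:calculus}, and it persists when $x$ is lowered or $y$ is
raised. Let $U_k$ be the set of last points of paths
$x_0\leadsto\cdots\leadsto x_k$. These are decreasing upper sets, firm by
Lemma~\ref{lem:calculus}. Lemma~\ref{lem:monotone} with $\F=\One$ gives
$U_k=\up\Min U_k$, and induction gives $A_k=\Min U_k$. It remains to show
that $\bigcap U_k=\up S$, where $S=\{x:x\leadsto x\}$ as before.

Constant paths give $\up S\subseteq U_k$. Conversely, let
$t\in\bigcap U_k$, and let $E_k$ be the set of first points of paths of
length $k$ that end in $\dn t$. The $E_k$ are decreasing, nonempty, firm
lower sets. So they contain $\bot$ and are closed by \eqref{eq:down}.
Choose $z$ maximal in $E=\bigcap E_k$. Since $z\in E_{k+1}$, the firm set
$H_1(f,z)$ meets $\up z\cap E_k$ for every $k$. It therefore meets
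$\up z\cap E=\{z\}$. Thus $z\in S$ and $z\preceq t$.
\end{proof}

\section{Scope of the hypothesis}\label{sec:scope}

This section compares firmness with Definition~\ref{def:monotone}. The
proofs above do not depend on it.

\subsubsection*{Finite fronts}
Say that a CPO has \emph{property M} if each set $\up x\cap\up y$ is the
upper closure of a finite, possibly empty, set. Complete lattices and
finite CPOs have this property, and finite products preserve it.

\begin{prop}\label{prop:finite}
A monotone DPI with finite fronts, between CPOs with property M, is firm.
\end{prop}

\begin{proof}
Wires are monotone and have one-point fronts, so it suffices to treat
the feasibility set $K$. Suppose it meets the nested windows
$\up(f_\alpha,s_\alpha)\cap C_\alpha$, and put $f=\sup f_\alpha$. Lowering
first coordinates, we find $(f_\alpha,r_\alpha)\in K\cap C_\alpha$ with
$r_\alpha\succeq s_\alpha$. Take an ultrafilter on the index set that
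contains all the tails $\{\beta:\beta\ge\alpha\}$. With ``almost all''
referring to it, let
\[
B=\{x\in\R:x\preceq r_\beta\text{ for almost all }\beta\}.
\]
If $A$ is finite and $r_\beta\in\up A$ for almost all $\beta$, then $B$
meets $A$. Hence $B$ meets each $h(f_\alpha)$ and, by property M, is
directed. It also contains each $s_\alpha$.

Put $r=\sup B$. Then $h(f_\alpha)\preceq\{r\}$ for all $\alpha$, so
$h(f)\preceq\{r\}$ by continuity; that is, $(f,r)\in K$. Given $x\in B$
and indices $\alpha,\beta$, choose $\gamma\ge\alpha,\beta$ with
$x\preceq r_\gamma$. Then
$(f_\beta,x)\preceq(f_\gamma,r_\gamma)\in C_\alpha$. Taking the supremum
over $\beta$ and $x$ gives $(f,r)\in C_\alpha$. So $(f,r)$ lies in all
the windows.
\end{proof}

For such nodes, both theorems of~\cite{censi} thus hold as printed, even
if the composite has infinite fronts. The primitive blocks in the
numerical examples of~\cite{censi} have finite fronts on products of
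complete chains.

\subsubsection*{Infinite fronts}

\begin{prop}
Let $\F$ and $\R$ be finite products of copies of $\Rbar$, $\Nbar$, and
finite CPOs, with their usual compact metrizable topologies. A DPI
$\F\to\R$ whose feasibility set is topologically closed is firm.
\end{prop}

\begin{proof}
Let $x_n\to x$ in such a product. After finitely many terms are dropped,
the coordinates in the finite factors are constant and
$x=\sup_n\inf_{m\ge n}x_m$. So Scott closed sets are topologically
closed, and hence so are windows. By compactness, every topologically
closed set is firm. This applies to $K$ and to the two orders.
\end{proof}

An example is the relation $d\le Tv$ between distance, endurance, and
velocity, with the convention $0\cdot\infty=\infty$.

\subsubsection*{Necessity}
A monotone DPI with resource space $\One$ is a \emph{hard constraint}.
These are exactly the DPIs from a CPO to $\One$ whose feasible
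functionalities form a closed set. Call a class of monotone DPIs
\emph{admissible} if it is closed under forming diagrams and if, with
each member $\F\to\R$, it contains the wires on $\F$ and $\R$ and the hard
constraints on $L\times\F\times\R$ for all complete lattices $L$. The
printed closure theorem amounts to saying that the class of all monotone
DPIs is admissible.

\begin{prop}\label{prop:largest}
The firm DPIs form the largest admissible class.
\end{prop}

\begin{proof}
They form an admissible class by Theorem~\ref{thm:closure}, because
closed sets are firm and complete lattices have firm orders
(Proposition~\ref{prop:finite}).

Conversely, let $\dpr\colon\F\to\R$ belong to an admissible class, and let
$K$ be its feasibility set. Let $L$ be the complete lattice of closed
subsets of $\F\times\R$ under reverse inclusion, so that suprema are
intersections. The set
\[
T=\{(C,z)\in L\times(\F\times\R):z\in C\}
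\]
is a lower set. It is closed, since a directed family
$(C_\alpha,z_\alpha)$ in $T$ has $z_\beta\in C_\alpha$ for
$\beta\ge\alpha$. So $T$ defines a hard constraint.

Build a diagram from $\dpr$, $T$, and the two wires. Connect the wire on
$\F$ to the functionality of $\dpr$ and to the $\F$-port of $T$. Connect
the wire on $\R$ and the resources of $\dpr$ to the $\R$-port of $T$. This
diagram has functionality $L\times\F\times\R$ and resources $\One$. By
\eqref{eq:diagram}, $(C,f,s)$ is feasible iff $(f,r)\in K\cap C$ for some
$r\succeq s$, that is, iff $K$ meets $\up(f,s)\cap C$.

The diagram is monotone, so its feasible functionalities are closed under
directed suprema. This says precisely that $K$ is firm. The same argument
applied to the two wires shows that the orders of $\F$ and $\R$ are firm.
\end{proof}

This diagram has two edges at some ports, which the definition
in~\cite{censi} allows. If $\R$ is a lattice, one can avoid this by using
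the single-valued nodes $f\mapsto(f,f)$ and $(r,s)\mapsto r\vee s$ in
place of the wires.

\section{Discussion of related work}\label{sec:related}

\subsubsection*{Monotone co-design}
The framework and the four formulas of Theorem~\ref{thm:solution} are
Censi's~\cite{censi}. So is the antichain argument showing that fixed
points of $\Psi_f$ consist of feasible resources. His series proof needs
$A\mapsto\Min\bigcup_{s\in A}h_2(s)$ to be Scott continuous, and his
feedback proof needs the same of $\Psi_f$. Example~\ref{ex:series} refutes
the first, and in Example~\ref{ex:loop} the map $\Psi_f$ is not order
preserving. Briat's recent manual~\cite{briat} restates the closure
theorem and the iteration of \eqref{eq:psi}, referring to~\cite{censi}
for proofs.

\subsubsection*{Feasibility relations}
Fong and Spivak~\cite{fong} present design problems as relations composed
by conjunction and existential quantification. Preservation of order is
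immediate in that language. Scott continuity and the existence of fronts
do not follow from it, as the counterexamples show. Cai, Huang, Alharbi,
and Zardini~\cite{cai} prove that problems with polyhedral feasibility
sets are closed under interconnection, and describe a whole system as a
projection of one large polyhedron. Our use of \eqref{eq:diagram} has the
same form. What we add is a property that makes this approach work on
CPOs, and the proof that it is necessary.

\subsubsection*{Domain theory}
Compactness is the standard way to control set-valued maps, as in Smyth's
power domain~\cite{smyth} and in the closed relations between stably
compact spaces of Jung, Kegelmann, and Moshier~\cite{jkm}. Firmness is a
weakening of compactness in the Lawson topology~\cite{gierz}, in which
all windows are closed. Combining \eqref{eq:down} with a maximal point of
a closed set is an idea from the work of Xi and Lawson on well-filtered
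spaces~\cite{xi}. Jia, Jung, and Li~\cite{jia} study the related question
of when intersections of compact upper sets are compact.

The poset in Example~\ref{ex:loop} is a standard one that is not Lawson
compact; see~\cite{xiao} for such obstructions. Property M is adapted from
the classical condition of that name, and Proposition~\ref{prop:finite}
is an ultrafilter variant of the usual applications of Rudin's
lemma~\cite{gierz}. Proposition~\ref{prop:largest} is modeled on the
Kuratowski--Mr\'owka characterization of compactness by closed
projections.

\subsubsection*{Single-valued problems}
If all fronts are single points and each port has at most one edge, the
ordinary least fixed point theory applies on every CPO; compare
Parker~\cite{parker}. Theorem~\ref{thm:closure} covers that case only when
the orders are firm. This is consistent with
Proposition~\ref{prop:largest}, which concerns closure under all
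diagrams.

\section{Conclusions}

Scott continuity of Pareto fronts does not survive interconnection in
general. Firmness does, because it survives intersection and projection,
and in the presence of wires and hard constraints it is the weakest
hypothesis that gives closure. For firm problems the fronts exist, vary
Scott continuously, and satisfy Censi's formulas, whatever the cycles in
the diagram.

\end{document}
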